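\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\OO{\mathcal{O}} \def\XX{\mathcal{X}} \def\YY{\mathcal{Y}}
\def\NN{\mathcal{N}} \def\WW{\mathcal{W}} \def\TT{\mathcal{T}}
\def\A{\mathbb{A}} \def\B{\mathbb{B}} \def\C{\mathbb{C}}
\def\F{\mathbb{F}} \def\P{\mathbb{P}} \def\Q{\mathbb{Q}}
\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\pp{\mathfrak{p}} \def\vv{\mathfrak{v}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}

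\begin{document}
\title[Fake projective fourfolds]{Fake projective fourfolds: classification and automorphic forms of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prasad and Yeung constructed four conjugate pairs of fake projective fourfolds. We prove that there are no other arithmetic fake projective spaces of dimension greater than two, and that all eight satisfy the conjecture of Galkin, Katzarkov, Mellit and Shinder: the line bundles $\OO,\OO(-1),\dots,\OO(-4)$ form an exceptional collection. The second statement follows from a vanishing theorem, in all small weights and all cohomological degrees, for ball quotients attached to division algebras of odd prime degree. The first follows from a partial congruence subgroup property for the corresponding lattices in $SU(4,1)$: all their finite quotients of order prime to $14$ are congruence quotients. This part uses the recent proof of the Margulis -- Platonov conjecture.
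\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

\subsection*{An overview}
Let $\B\subset\P^{n-1}$ be the ball of negative lines in $\C^{n-1,1}$ and let $X=\Gamma\backslash\B$ for a torsion-free cocompact lattice $\Gamma\subset SU(n-1,1)$. The tautological bundle descends to an ample line bundle $\OO_X(1)$ with $\omega_X\simeq\OO_X(n)$. Hirzebruch's proportionality \cite{Hir} gives
\[\chi(X,\OO_X(k))=\chi(X,\OO_X)\cdot\chi(\P^{n-1},\OO(-k)),\]
which is zero in the \emph{small weights} $0<k<n$. On $\P^{n-1}$ these bundles are \emph{acyclic}, that is, all their cohomology vanishes, and this is why Beilinson's collection \cite{Bei} is exceptional. On $X$ the small weights are exactly the positive ones below the canonical weight, and Kodaira vanishing says nothing about them.

The question is sharpest for an \emph{arithmetic fake projective space}: a quotient of $\B$ by a torsion-free cocompact arithmetic subgroup of $PU(n-1,1)$ with the Betti numbers of $\P^{n-1}$. S.~Galkin, L.~Katzarkov, A.~Mellit and E.~Shinder conjectured \cite[Conjecture 3.1]{GKMS-mp} that if the canonical class of a fake projective space is divisible by $n$, then $\OO,\OO(-1),\dots,\OO(1-n)$ is exceptional for a suitable root $\OO(1)$. Cases of dimension two are proved in \cite{GKMS,Fak,Keum} and by S.~Galkin, I.~Karzhemanov and E.~Shinder in \cite{GKS}, which is our starting point. We know of no earlier case in higher dimension.

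G.~Prasad and S.-K.~Yeung \cite{PY} showed that an arithmetic fake projective space has dimension two or four, and constructed four conjugate pairs of fourfolds (see Table~A). Their method finds the maximal lattices that can contain the fundamental group. It does not list the subgroups of these lattices, which need not be congruence subgroups. In dimension two that step required the computer calculation of D.~Cartwright and T.~Steger \cite{CS}. We settle both the classification and the conjecture in the remaining dimension.

\begin{mainthm}\label{A}
There are exactly eight arithmetic fake projective spaces of dimension greater than two, with four fundamental groups: the fourfolds of Table~A. On each of them the canonical bundle has a unique fifth root $\OO(1)$, and $\OO,\OO(-1),\dots,\OO(-4)$ is an exceptional collection.
\end{mainthm}

By \cite[Corollary 3.2]{GKMS-mp} the orthogonal to this collection is a non-zero admissible subcategory with vanishing Hochschild homology. Theorem~\ref{A} follows from two results of a more general nature.

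\begin{mainthm}\label{B}
Let $n$ be an odd prime and $D$ a central division algebra of degree $n$ over an imaginary quadratic field $E$. Let $*$ be an involution of the second kind such that $G=SU(D,*)$ has $G(\R)\simeq SU(n-1,1)$. Let $p$ be a prime with $G(\Q_p)$ compact, let $K^p\subset G(\A_f^p)$ be a compact open subgroup, and suppose that $\Gamma=G(\Q)\cap(G(\Q_p)\times K^p)$ is torsion-free. Then
\[H^q(\Gamma\backslash\B,\OO(k))=0\qquad\text{for all }q\text{ and all }0<k<n.\]
\end{mainthm}

\begin{mainthm}\label{C}
Let $\Lambda\subset SU(4,1)$ be the fundamental group of a fourfold from Table~A. Every normal subgroup of $\Lambda$ of finite index prime to $14$ is a congruence subgroup. For type $Sp$ it suffices that the index be prime to $7$.
\end{mainthm}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $a$ & lattice fixed at $7$ & reductive quotient & reduction modulo $7$\\
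\hline
$O$ & $\pm1,\pm2$ & self-dual & $SO_5(\F_7)$ & one singular point\\
$Sp$ & $\pm1,\pm2$ & almost $\sqrt{-7}$-modular & $Sp_4(\F_7)$ & smooth\\
\hline
\end{tabular}

\medskip
Table A. Here $E=\Q(\sqrt{-7})$, and $D$ has invariants $a/5$, $-a/5$ above $2$ and is split elsewhere. The values $a$ and $-a$ give complex conjugate fourfolds.
\end{table}

\subsection*{Structure of the paper}
In Section~\ref{s:drinfeld} we prove acyclicity on quotients of Drinfeld's space. In Section~\ref{s:small} we transfer it to all division algebras and obtain Theorem~\ref{B}.

The rest of the paper concerns the eight fourfolds. Section~\ref{s:pre} sets up the lattices and integral models, and gives a criterion for an \'etale cover to be equivariant under the Hecke operators at one prime. We check the criterion at $7$ in Section~\ref{s:seven} and at a positive proportion of split primes in Section~\ref{s:split}, which proves Theorem~\ref{C}. Section~\ref{s:final} contains the proof of Theorem~\ref{A}.

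\subsection*{Methods, arguments, and relation with other works}
The arguments of \cite{GKMS,GKS} use a large automorphism group, whereas the fourfolds have at most five automorphisms. We follow instead N.~Fakhruddin \cite{Fak}, who treated three fake projective planes by specializing to a $2$-adic model. His analysis of plane curves over $\F_2$ is replaced by a filtration argument that works in every dimension. Integral structures on equivariant bundles over Drinfeld's space, and their restrictions to the components of the special fibre, were studied by E.~Grosse-Kl\"onne \cite{GK}. Drinfeld's uniformization applies only when the invariant of $D$ is $\pm1/n$, so it misses half of Table~A. We reach the other invariants by the trace formula, in the manner of \cite{Kot2,LSV}.

The need to control non-congruence covers is pointed out in \cite{GKS}. Our tool for this is the supersingular locus modulo the ramified prime $7$. It is a surface, and it is uniformized by a simply connected scheme \cite{RTW,Wu}. This forces every cover with good reduction at $7$ to be equivariant under $G(\Q_7)$. To pass to other primes we extend to the fourfold an idea of Y.~Ihara \cite{Iha}: a cover of a modular curve in which the supersingular points split completely is Hecke equivariant. The last step is the following result.

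\begin{theorem*}[{see \cite{PR16} and \cite[Theorem 1.1]{Rap}}]
Let $G$ be as in Theorem~\ref{B}. Assume the Margulis -- Platonov property: every non-central normal subgroup of $G(\Q)$ is the preimage of an open normal subgroup of the product of the compact groups $G(\Q_p)$. Let $S$ be a set of primes at which $G$ is isotropic, such that those split in $E$ have positive Dirichlet density. Then every $S$-arithmetic subgroup of $G(\Q)$ is a congruence subgroup.
\end{theorem*}

The Margulis -- Platonov property is proved for all absolutely almost simple simply connected groups over number fields in the preprint \cite{MP}.

\begin{remark*}
Theorem~\ref{C}, and with it the completeness of Table~A and the uniqueness of the root, depends on the preprints \cite{MP} and \cite{Wu}. Theorem~\ref{B} and the exceptional collections on the eight fourfolds use only published results. We prove nothing about non-arithmetic fake projective spaces, of which none is known.
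\end{remark*}

\section{Vanishing of cohomology for quotients of Drinfeld's space}\label{s:drinfeld}

Let $n\ge2$ and let $\Omega\subset\P^{n-1}_{\Q_p}$ be the complement of the rational hyperplanes. We recall its semistable formal model $\widehat\Omega$ \cite{Dri,Mus}. Regard $\Q_p^n$ as the space of linear forms. The components of the special fibre correspond to the homothety classes of lattices $M\subset\Q_p^n$. Let $i(M)\in\Z$ be the length of $M$ relative to a fixed lattice, and call $i(M)\bmod n$ the \emph{type} of the component. The components of type $j$ are disjoint. Denote their union by $F_j$.

The model is covered by open sets attached to the chains $M_i\subset M_{i+1}$ with $i(M_i)=i$ and $M_{i-n}=pM_i$. In a suitable basis
\[M_i=\langle e_1,\dots,e_i,pe_{i+1},\dots,pe_n\rangle,\qquad 0\le i\le n.\]
The functions $t_0=pe_n/e_1$ and $t_i=e_i/e_{i+1}$, $0<i<n$, are then \'etale coordinates subject to $\prod t_i=p$, and $t_i=0$ is the component of $M_i$. The lattice $M_i$ generates an invertible subsheaf $L_i\subset\OO_\Omega(1)$, with generator $e_i$ for $0<i\le n$. Away from $F_i$ we have $L_i=L_{i+1}$. Hence on the overlap of two charts $L_i$ is generated by the smallest lattice $M_j$, $j\ge i$, common to the two chains. So the $L_i$ glue to $SL_n(\Q_p)$-equivariant line bundles on $\widehat\Omega$, and
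\begin{equation}\label{e:L}
L_i=L_{i+1}(-F_i),\qquad L_{i-n}=pL_i.
\end{equation}

\begin{lemma}\label{l:component}
Let $0<k<n$ and let $i_1,\dots,i_k,j+1$ be pairwise distinct modulo $n$. Then $L=\bigotimes_aL_{i_a}^{-1}$ is acyclic on every component $W$ of $F_j$.
\end{lemma}

\begin{proof}
The variety $W$ is obtained from $\P^{n-1}_{\F_p}$ by blowing up all rational points, then the strict transforms of all rational lines, and so on. For $1\le s\le n-1$ the divisor $\mathsf E_s=F_{j-s}|_W$ is the pullback of the exceptional divisor of the $s$-th step. The centre of this step is smooth of codimension $n-s$. The bundle $L_j|_W$ is the pullback $h$ of the hyperplane class. By \eqref{e:L},
\[L_{j-r}|_W=h-\mathsf E_1-\dots-\mathsf E_r,\qquad 0\le r\le n-1.\]
By assumption $i_a\equiv j-r_a$ with distinct $r_a\in\{0,\dots,n-2\}$. Thus
\[L|_W=-kh+\sum_sc_s\mathsf E_s,\qquad 0\le c_s=\#\{a: r_a\ge s\}\le n-s-1.\]
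If $f$ is the blow-up of a smooth centre of codimension $m$, with exceptional divisor $\mathsf E$, then $Rf_*\OO(c\mathsf E)=\OO$ for $0\le c\le m-1$. Applying this at each step gives $H^\bullet(W,L)=H^\bullet(\P^{n-1},\OO(-k))=0$.
\end{proof}

\begin{theorem}\label{t:drinfeld}
Let $\Gamma\subset SL_n(\Q_p)$ be a torsion-free cocompact lattice. Then $\OO_\Omega(-k)$ descends to an acyclic line bundle on $\Gamma\backslash\Omega$ for $0<k<n$.
\end{theorem}

\begin{proof}
We may pass to a subgroup of finite index, and so assume that $\mathfrak X=\Gamma\backslash\widehat\Omega$ is the completion of a projective $\Z_p$-scheme \cite{Mus}. Since $\Gamma$ preserves types, the components of $\widehat\Omega$ embed in $\mathfrak X$, and those of a given type remain disjoint.

Let $L$ be as in Lemma~\ref{l:component}, with $j$ one of the indices $i_a$. Let $L'$ be obtained by replacing this index by $j+1$. Then $L'=L(-F_j)$ by \eqref{e:L}, so the inclusion $L'\subset L$ induces an isomorphism on $H^\bullet(\mathfrak X,-)$.

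Start with the indices $(1,\dots,k)$. Raise $k$ to $k+1$, then $k-1$ to $k$, and so on, until they become $(2,\dots,k+1)$. Each move is allowed because $k<n$. After $n$ such rounds every index has grown by $n$, and $L$ has been replaced by $p^kL$. Therefore $p^k$ acts bijectively on the finitely generated $\Z_p$-module $H^\bullet(\mathfrak X,L)$, which must vanish. The generic fibre of $L$ is $\OO_\Omega(-k)$.
\end{proof}

\section{Automorphic forms of small weight: comparison of division algebras}\label{s:small}

We use the notation of Theorem~\ref{B} and write $U=U(D,*)$. The prime $p$ splits in $E$, say $p=\pp\bar\pp$, the algebra $D_\pp$ is a division algebra, and $U(\Q_p)=D_\pp^\times$.

Let $D'$ have the same invariants as $D$ away from $p$, and arbitrary opposite invariants of order $n$ at $\pp$ and $\bar\pp$. It carries an involution of the second kind of signature $(n-1,1)$. Let $U'$ be the unitary group. Since $n$ is odd, the two algebras with involution are isomorphic over $\Q_v$ for all $v\ne p$. We choose the isomorphisms to be integral for almost all $v$, and identify $U(\A^p)$ with $U'(\A^p)$. Fix a compact open subgroup $K^p\subset U(\A_f^p)$, and let $K$, $K'$ be its products with the unit groups of $D_\pp$, $D'_\pp$.

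\begin{proposition}\label{p:trace}
The representations of $U(n-1,1)$ on $L^2(U(\Q)\backslash U(\A)/K)$ and on $L^2(U'(\Q)\backslash U'(\A)/K')$ are isomorphic.
\end{proposition}

\begin{proof}
Both quotients are compact. It suffices to compare the geometric sides of the trace formulas for $f_\infty\otimes1_K$ and $f_\infty\otimes1_{K'}$, where $f_\infty$ is smooth and compactly supported. Take Haar measures that agree away from $p$ and give volume $1$ to the two unit groups. The Tamagawa numbers of $U$ and $U'$ are equal, and the Tamagawa volume of the unit group depends only on $n$ and $p$. So the two quotients have the same volume, and the central terms agree.

As $n$ is prime, a non-central $\gamma\in U(\Q)$ has an irreducible reduced characteristic polynomial $\chi$. Its centralizer is the norm one torus $T$ of $L=E[x]/\chi$ over the fixed field $L_0$ of the involution $x\mapsto x^{-1}$. We claim that the rational conjugacy classes with polynomial $\chi$ are in bijection with the adelic ones.

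If such an element exists at every place, then one exists over $\Q$, by the local-global principle for embedding a field with involution of the second kind \cite[Theorem 4.1]{PR10}. The classes over a field $F\supset\Q$ are then indexed by the kernel of $H^1(F,T)\to H^1(F,U)$. Class field theory for $L/L_0$ gives an exact sequence
\[0\to H^1(\Q,T)\to\bigoplus_vH^1(\Q_v,T)\to\Z/2.\]
The last map factors through $\bigoplus_v H^1(\Q_v,U)$, by means of the reduced norm. Hence a family of local classes that are trivial in $H^1(\Q_v,U)$ comes from a unique global class. This class is trivial in $H^1(\Q,U)$ by Landherr's Hasse principle. The claim follows.

Thus $\chi$ contributes $\vol(T(\Q)\backslash T(\A))$ times the product over $v$ of the sums of the local orbital integrals with polynomial $\chi$. The same holds for $U'$, and the factors at $v\ne p$ agree. At $p$ there is no class unless $L_\pp$ is a field, and then there is exactly one. Its orbital integral is zero unless $x$ is a unit, in which case it equals the residue degree of $L_\pp$ divided by $\vol(\OO_{L_\pp}^\times)$. None of this depends on the invariant of $D_\pp$.
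\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A bundle is a direct summand of the direct image of its pullback to a finite \'etale cover. So we may shrink the level away from $p$ at any point.

Consider the Shimura variety of the unitary similitude group of $D'$, with maximal level at $p$ and small level elsewhere. Its components are ball quotients of the kind in the theorem, and they are cofinal among them. The field $E$ splits the Lie algebra of the universal abelian scheme into summands of ranks $n$ and $n(n-1)$. Over $\C$ the first summand is $\OO(-1)^{\oplus n}$.

Choose an isomorphism of $\C$ with $\C_p$, and choose the invariants of $D'$ so that the $p$-divisible group belonging to this summand is a special formal module in the sense of Drinfeld. By $p$-adic uniformization \cite[Theorems 3.72 and 6.50]{RZ}, each component becomes $\Gamma_p\backslash\Omega$, compatibly with the $p$-divisible groups. Here $\Gamma_p$ is a torsion-free cocompact lattice. It lies in $SL_n(\Q_p)$, because the determinant of an element of $\Gamma_p$ is a unit of $E$ and the level is small. The Lie algebra of the universal special formal module is $\bigoplus_{i\bmod n}L_i$, with generic fibre $\OO_\Omega(1)^{\oplus n}$ \cite{Dri}. Thus $\OO(k)$ corresponds to $\OO_\Omega(-k)$, and Theorem~\ref{t:drinfeld} proves the assertion for $D'$.

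For small $K^p$ the manifold $U(\Q)\backslash(\B\times U(\A_f)/K)$ is a finite union of ball quotients, one of which covers $\Gamma\backslash\B$. Its cohomology with coefficients in $\OO(k)$ is a relative Lie algebra cohomology of $L^2(U(\Q)\backslash U(\A)/K)$, see \cite{BW}. By Proposition~\ref{p:trace} it is isomorphic to the corresponding cohomology for $U'$, which vanishes.
\end{proof}

\section{Lattices, integral models and Hecke correspondences}\label{s:pre}

\subsection{The lattices}
From now on $n=5$, $E=\Q(\sqrt{-7})\subset\C$ and $2=\pp\bar\pp$. The algebra $D$ is as in Table~A. Up to isomorphism it has a unique involution with $G(\R)\simeq SU(4,1)$. Put $P_2=G(\Q_2)$. Let $P_v\subset G(\Q_v)$ be hyperspecial for $v\ne2,7$, and let $P_7$ be a special parahoric subgroup of type $O$ or $Sp$. Set
\[P=\prod_vP_v,\qquad\Lambda=G(\Q)\cap P,\qquad X=\Lambda\backslash\B.\]
By \cite[Section 5]{PY} the group $\Lambda$ is torsion-free and $X$ has the Betti numbers of $\P^4$.

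Let $GU$ be the similitude group, with multiplier $c$. The character $\nu=\Nrd/c^2$ maps $GU$ onto $\mathrm{Res}_{E/\Q}\mathbb G_m$ with kernel $G$. On the compact stabilizer of the lattices defining $P$ it takes all unit values. Let $K$ be the subgroup of this stabilizer on which $\nu\equiv1\bmod\pp^2$. Since $E$ has class number one and $(\OO_E/\pp^2)^\times=\{\pm1\}$,
\begin{equation}\label{e:class}
\A_{E,f}^\times=E^\times\times\nu(K).
\end{equation}
By strong approximation $GU(\A_f)=GU(\Q)K$. Hence $\Lambda$ depends up to conjugacy only on $a$ and the type, and $X$ is the whole Shimura variety of $GU$ of level $K$.

\begin{lemma}\label{l:P}
The group $P$ has no open subgroup of index $5$.
\end{lemma}

\begin{proof}
Suppose that $P$ acts transitively on five points. Each $P_v$ is normal, so it acts trivially or transitively, and at least one acts transitively. The order of $P_2$ is divisible only by $2$ and $31$. The group $P_7$ is an extension of $SO_5(\F_7)$ or $Sp_4(\F_7)$ by a pro-$7$ group, so its image has order at most $2$. Every other $P_v$ is perfect and does not have $A_5$ as a composition factor. This is a contradiction.
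\end{proof}

The next statement is extracted from \cite{PY}. Let $\bar\Gamma$ be the normalizer of the image of $\Lambda$ in $PU(4,1)$. We identify $\Lambda$ with this image.

\begin{proposition}\label{p:max}
The fundamental group $\Pi$ of an arithmetic fake projective space of dimension greater than two is conjugate into one of the groups $\bar\Gamma$, and $[\bar\Gamma:\Pi]=[\bar\Gamma:\Lambda]\in\{1,5\}$.
\end{proposition}

\begin{proof}
By \cite[Theorems 1 and 2]{PY} the dimension is four and the group is defined over $\Q$. It belongs to an imaginary quadratic field $\ell$, of discriminant $-d$ and class number $h$. By cocompactness it comes from a division algebra of degree $5$, ramified above some split prime $q$. According to \cite[Section 2]{PY}, the group $\Pi$ lies in the normalizer $\bar\Gamma$ of a principal arithmetic subgroup $\Lambda$ with parahorics $P_v$, and the following hold.

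The normalized covolume of $\Lambda$ is $\mu=R\prod_ve'(P_v)$, where the $e'(P_v)$ are positive integers and
\[R=2^{-4}\zeta(-1)L_\ell(-2)\zeta(-3)L_\ell(-4)>288\,d^7/(2\pi)^{14}.\]
One has $[\bar\Gamma:\Pi]\,\mu=[\bar\Gamma:\Lambda]$. This index is a power of $5$ and is at most $5^{\#\TT}h$, where $\TT$ is the set of split primes with $P_v$ not hyperspecial. Finally $e'(P_v)>5$ for $v\in\TT$, and $e'(P_q)\ge\prod_{j=1}^4(q^j-1)\ge315$.

It follows that $R\,e'(P_q)\le5h$, and so $d^7<8.3\cdot10^6\,h$. As $h\le d$, this gives $d\le14$, hence $h=1$ and $d\in\{3,4,7,8\}$. The respective values of $R$ are $1/155520$, $1/18432$, $1/315$, $19/2560$, and the least split primes are $7,5,2,3$. Thus $R\,e'(P_q)$ is at least $1520$, $403$, $1$, $247$ respectively. So $d=7$ and $q=2$, the next split prime being $11$.

If $v$ is odd and $P_v$ is not hyperspecial (not special, when $v=7$), then $e'(P_v)\ge50$, which violates the bound on the index. Hence $\TT=\{2\}$ and $\mu=1$.
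\end{proof}

\subsection{Integral models}
Let $v$ be an odd prime and $\F=\overline\F_v$. Let $O$ be the ring of integers of a finite extension of the completed maximal unramified extension of $E$ at a place above $v$. We enlarge $O$ whenever necessary, and identify the geometric generic fibre with $X$ by an embedding of $O$ in $\C$.

Let $\XX$ be the flat closure of $X$ in the moduli space over $O$ of polarized abelian schemes $A$ with an action of an order of $D^{op}$ and a level structure \cite{Kot1,RZ}. Its points have no automorphisms. Indeed, on the $\pp$-adic Tate module the commutant of the action is a division algebra of degree $5$, so an automorphism generates a field of degree $1$ or $5$ over $E$. The only roots of unity in such a field are $\pm1$, and $-1\notin K$. Since $D$ is a division algebra, $\XX$ is proper. It is therefore projective, and the determinant $\omega$ of the Hodge bundle is ample. It is smooth for $v\ne7$. As $D$ is split at $v$, we apply Morita equivalence to $A[v^\infty]$ without further mention.

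The basic locus of $\XX_\F$ is non-empty: reduce a CM point whose torus in $G$ is anisotropic over $\Q_v$. By \cite[Theorem 6.30]{RZ} it equals
\begin{equation}\label{e:RZ}
I(\Q)\backslash\big(\NN\times GU(\A_f^v)/K^v\big).
\end{equation}
Here $\NN$ is the reduced Rapoport -- Zink space. The group $I$ is an inner form of $GU$, compact modulo the centre at infinity and isomorphic to $GU$ at the primes other than $v$. The action of $I(\Q)$ is free. We write $I^1$ for the kernel of $\nu$ on $I$. The map $\nu:I(\Q)\to E^\times$ is onto, by the Hasse principle for $I^1$.

\subsection{Hecke correspondences}
Let $\varphi:\Lambda\to\Delta$ be a homomorphism to a finite group and $Y\to X$ the corresponding $\Delta$-torsor. We say that $Y$ has \emph{good reduction} at $v$ if it extends to an \'etale torsor $\YY\to\XX$ for some $O$.

Let $X_v$ be the limit of the congruence covers of $X$ given by the open subgroups of $P_v$. The group $G(\Q_v)$ acts on $X_v$. We call $Y$ \emph{$v$-equivariant} if the action of $P_v$ on the pullback of $Y$ to $X_v$ extends to an action of $G(\Q_v)$ commuting with $\Delta$.

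A $v$-power quasi-isogeny $A_x\to A_y$ is \emph{admissible} if it respects the action, the polarization and the level structure away from $v$, and has height zero on $A[\vv^\infty]$ for each prime $\vv$ of $E$ above $v$. Each $g\in G(\Q_v)$ gives an admissible quasi-isogeny $f_g$ over $X_v$, compatibly with products.

\begin{lemma}\label{l:conn}
Let $Z_0\subset\XX_\F$ be the zero set of three sections of positive powers of $\omega$. Let $\WW$ be a normal integral scheme and $\WW\to\XX$ a proper, surjective, generically finite morphism. Then the preimage of $Z_0$ in $\WW$ is non-empty and connected.
\end{lemma}

\begin{proof}
By Stein factorization we may assume that $\WW\to\XX$ is finite. The graded ring $\bigoplus_{j\ge0}H^0(\WW,\omega^j)$ is an excellent normal domain of dimension $6$. So is its completion at the homogeneous maximal ideal. Suitable powers of the three sections lift to $\XX$. Together with a uniformizer of $O$, they give four equations for the cone over the preimage of $Z_0$. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, at most $m-2$ elements of the maximal ideal of an $m$-dimensional complete local domain cut out a non-empty connected subset of the punctured spectrum.
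\end{proof}

\begin{proposition}\label{p:descent}
Suppose that $Y$ has good reduction at $v$. Let $Z\subset\XX_\F$ be a closed union of Newton strata containing a set $Z_0$ as in Lemma~\ref{l:conn}. Suppose that each admissible quasi-isogeny $f:A_x\to A_y$ between points of $Z(\F)$ is assigned an isomorphism of torsors $\alpha_f:\YY_x\to\YY_y$, so that:
\begin{enumerate}
\item $\alpha_{f'f}=\alpha_{f'}\alpha_f$;
\item if $T$ is reduced and of finite type over $\F$, $x,y:T\to Z$ are morphisms, and $f:A_x\to A_y$ is admissible, then the $\alpha_{f(t)}$ are the fibres of an isomorphism $x^*\YY\to y^*\YY$.
\end{enumerate}
Then $Y$ is $v$-equivariant.
\end{proposition}

\begin{proof}
For $g\in G(\Q_v)$ let $X_g\rightrightarrows X$ be the Hecke correspondence. It is a quotient of $X_v$, hence connected. Let $\XX_g$ be the normalization of $\XX\times_O\XX$ in $X_g$, with projections $p_1,p_2$. The quasi-isogeny $f_g$ extends to the normal scheme $\XX_g$ \cite[I.2.7]{FC}, and it stays admissible.

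Consider the finite \'etale $\XX_g$-scheme $\mathrm{Isom}(p_1^*\YY,p_2^*\YY)$. By (2) it has a section over $T=p_1^{-1}(Z_0)_{red}$. By Lemma~\ref{l:conn} the scheme $T$ is connected, so the section lands in one component $\WW$. The same lemma shows that $\WW\times_{\XX_g}T$ is connected. A connected \'etale cover with a section has degree one. Hence the section extends uniquely to an isomorphism $\alpha_g:p_1^*\YY\to p_2^*\YY$.

For $g\in P_v$ this is the given action, since $\alpha_{\mathrm{id}}=\mathrm{id}$. For $g,h\in G(\Q_v)$, compare $\alpha_{gh}$ with the composite of $\alpha_g$ and $\alpha_h$ on the normalization of $\XX^3$ in a sufficiently large finite level of $X_v$. This scheme is connected, and by (1) the two isomorphisms agree at a point above $Z_0$. So they are equal.
\end{proof}

\section{Covers of the fourfolds: reduction modulo seven}\label{s:seven}

In this section $v=7$ and $\pi=\sqrt{-7}$. The points of $\XX_\F$ are exactly those points of the moduli space where $\pi$ acts on $\Lie A[7^\infty]$ with rank at most one \cite{Pap,Smi}. So $\NN$ is the space studied in \cite{RTW} for type $O$ and in \cite{Wu} for type $Sp$.

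By \cite[Theorem 1.1]{RTW} and \cite[Theorem 1]{Wu}, the connected components of $\NN$ are distinguished by the height of the framing, and they are all isomorphic. Each is a locally finite union of closed strata $S_L$. The indices $L$ are the vertex lattices in a five-dimensional hermitian space $C$ over $E_7$, and $S_L$ is the disjoint union of the open strata indexed by the $L'\subset L$. The order complex of the vertex lattices is the building of $SU(C)$ \cite[Proposition 3.4]{RTW}. Each $S_L$ is a point, a projective line, or a surface in the Grassmannian of maximal isotropic subspaces for $Sp_4$ or $SO_5$. These Grassmannians are the quadric threefold and $\P^3$.

\begin{lemma}\label{l:simply}
Every finite \'etale cover of a connected component of $\NN$ is trivial.
\end{lemma}

\begin{proof}
Each $S_L$ is simply connected. For the surfaces this is the Lefschetz theorem \cite[XII]{SGA2}. Hence the sets of sections of the cover over the $S_L$ form a local system on the building. The building is contractible, so we can choose the sections compatibly. They glue, since $S_L\cap S_{L'}$ is a union of smaller closed strata.
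\end{proof}

\begin{lemma}\label{l:hasse}
The basic locus contains the zero set of three sections of positive powers of $\omega$.
\end{lemma}

\begin{proof}
The covariant Dieudonn\'e module $M$ of a point is free of rank $5$ over $W(\F)[\pi]$. Put $\tau=\pi V^{-1}$, so that $\pi\tau$ preserves $M$, and put $M_1=M+\tau M$. The rank condition says that $M_1/M$ has length at most $1$. The $\pi$-adic slopes of $\tau$ are symmetric about zero, and a point is basic if and only if they all vanish. The points with $\tau M=M$ are basic and come from lattices in $C$, so there are finitely many of them. They include all singular points of $\XX_\F$ \cite[Theorem 4.5]{Pap}, \cite[Proposition 4.16]{Arz}.

Let $H\subset\XX_\F$ be a general hypersurface section for a high power of $\omega$. It is a smooth threefold, avoids these points, and meets the two-dimensional basic locus in a curve. It lifts to a smooth divisor in $\XX$. By the Lefschetz theorem $b_2(H)=b_2(X)=1$.

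On the perfection of $H$ the quotient $N=M_1/M$ is a line bundle. The operator $\pi\tau$ preserves $M$ and $M_1$, since $M_1\subset\pi^{-1}M$. It therefore defines a section $s_1$ of $N^{1-7}$. Where $s_1\ne0$ the operator $\tau$ has the slope $-1$.

On the locus $s_1=0$ we have $\pi\tau M_1\subset M$. Then $\psi=\pi\tau^2$ preserves $M$ and $M_1$, and defines a section $s_2$ of $N^{1-7^2}$ on this locus. Where $s_2\ne0$ the operator $\tau$ has the slope $-1/2$.

Suppose that $s_1=s_2=0$ at a point, and put $M_2=M_1+\tau M_1$. Then
\[\psi M_1\subset M,\qquad\psi M_2\subset M+\tau M=M_1,\qquad\psi M\subset\pi M_2.\]
So $\psi^3M_2\subset\pi M_2$, and all slopes of $\tau$ exceed $-1/2$. By symmetry the negative slopes have total multiplicity at most $2$, so they lie in $\frac12\Z$. Hence there are none. We conclude that $s_1=s_2=0$ is exactly the basic locus of $H$.

After raising to a power of $7$, the bundle and the sections descend from the perfection. The section $s_1$ is not identically zero, for otherwise $s_2$ alone would cut out a curve in a threefold. It also has zeros. Since $b_2(H)=1$, the bundle $N^{-1}$ is numerically a positive multiple of $\omega$. Numerically trivial line bundles over $\F$ are torsion. So suitable powers of $s_1$ and $s_2$ are sections of powers of $\omega$, and they extend to $\XX_\F$. The third section is the equation of $H$.
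\end{proof}

\begin{proposition}\label{p:seven}
If $Y$ has good reduction at $7$, then it is $7$-equivariant.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{p:descent} with $Z$ the basic locus, as Lemma~\ref{l:hasse} allows. Given $f:A_x\to A_y$, lift $x$ to a point $\tilde x$ of $\NN\times GU(\A_f^7)/K^7$. Composing the framing with $f$ gives a lift $\tilde y$ of $y$. It lies in the same connected component, because $f$ has height zero. By Lemma~\ref{l:simply} the pullback of $\YY$ to this component is constant, and this identifies $\YY_x$ with $\YY_y$.

Changing $\tilde x$ by an element of $I(\Q)$ changes $\tilde y$ by the same element, so the identification $\alpha_f$ does not depend on the lift. Condition (1) is clear. Condition (2) holds because the lift exists \'etale locally on $T$, by \eqref{e:RZ}.
\end{proof}

It remains to decide which covers have good reduction. For type $Sp$ the model $\XX$ is smooth, by a result of T.~Richarz \cite[Proposition 4.16]{Arz}. For type $O$ it is smooth away from the points with $\tau M=M$. Near such a point it is \'etale locally the scheme of symmetric $5\times5$ matrices of rank at most one and trace $2\pi$ \cite[Theorem 4.5]{Pap}, \cite{Kra}. So its completed local ring is
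\begin{equation}\label{e:local}
\mathcal R=\mathcal S^{\pm1},\qquad\mathcal S=O[[u_1,\dots,u_5]]/(u_1^2+\dots+u_5^2-2\pi),
\end{equation}
where $-1$ acts by $u\mapsto-u$. This action is free on the punctured spectrum of $\mathcal S$, which is simply connected by purity for complete intersections \cite[X, Th\'eor\`eme 3.4]{SGA2}. Hence the punctured spectrum of $\mathcal R$ has fundamental group $\Z/2$. We call its generator the \emph{local involution}.

\begin{lemma}\label{l:good}
Let $|\Delta|$ be prime to $7$. For type $Sp$ the torsor $Y$ has good reduction at $7$. For type $O$ it has good reduction if the local involutions act trivially on it, in particular if $|\Delta|$ is odd.
\end{lemma}

\begin{proof}
The cover is tame along the reduced special fibre. By Abhyankar's lemma and Zariski -- Nagata purity, after enlarging $O$ it extends to an \'etale cover of the smooth locus of $\XX$. It extends over a singular point if it is trivial on the punctured spectrum there.
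\end{proof}

\begin{lemma}\label{l:point}
For type $O$ there is exactly one singular point $x_0$. Every automorphism $\sigma$ of order five of $X$ extends to $\XX$ and fixes a point of $\Spec\mathcal R[1/7]$.
\end{lemma}

\begin{proof}
The singular points of $\NN$ correspond to the multiples of the self-dual lattices in $C$, and $I(\Q_7)$ permutes them transitively. By \eqref{e:RZ} the singular points of $\XX_\F$ form the set $I(\Q)\backslash I(\A_f)/K_I$. Here $K_I$ is the product of $K^7$ with the stabilizer of such a lattice. By \eqref{e:class} every double coset meets $I^1(\A_f)$. So their number is at most the class number of $I^1$ with respect to $K_I\cap I^1(\A_f)$.

The group $I^1(\Q)$ is torsion-free, since its elements of finite order are $\pm1$ and $\nu(-1)=-1$. So the class number equals the mass. The local groups and parahorics are those of $G$, and Prasad's formula \cite{Pra} gives the mass as $R\cdot315=1$, as in Proposition~\ref{p:max}.

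The automorphism $\sigma$ is given by an element of $GU(\Q)$ normalizing each $P_v$. Since $E$ has class number one, we can scale this element to lie in $K_v$ for all odd $v$. Then $\sigma$ is a Hecke operator at $2$. So it acts on $\XX$ and fixes $x_0$.

For the last assertion we may take the smallest $O$, in which $\pi$ is a uniformizer. Then $\mathcal S$ is regular with parameters $u_i$. Lift $\sigma$ to an automorphism of $\mathcal S$ of order five. As $5$ is invertible, its fixed locus is regular, with tangent space the invariant part of the tangent space of $\mathcal S$. The action preserves the initial form of $2\pi$, which is the non-degenerate quadratic form $\sum u_i^2$. The non-trivial eigenvalues therefore come in pairs. So the invariant subspace has odd dimension, and the form is non-degenerate on it. Thus $\pi$ does not vanish identically on the fixed locus.
\end{proof}

\section{Covers of the fourfolds: reduction modulo split primes}\label{s:split}

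For a set $S$ of odd primes put $\Gamma_S=\{\gamma\in G(\Q):\gamma\in P_v\text{ for all }v\notin S\}$.

\begin{lemma}\label{l:extend}
If $Y$ is $v$-equivariant for all $v\in S$, then $\varphi$ extends to $\Gamma_S$.
\end{lemma}

\begin{proof}
Let $X_\infty$ be the limit of all congruence covers of $X$, and let $Y_\infty$ be the pullback of $Y$. The automorphism group $Q$ of the torsor $Y_\infty$ is finite, since $X_\infty$ is connected. For each $v\in S$ the action of $P$ on $Y_\infty$ extends to $G(\Q_v)\times\prod_{w\ne v}P_w$.

The group $G(\Q_v)$ has no proper subgroup of finite index, so it centralizes $Q$. For $h\in G(\Q_w)$ with $w\in S$, $w\ne v$, the commutator with $h$ is then a homomorphism $G(\Q_v)\to Q$, hence trivial. So the actions commute, and $\Gamma_S$ acts on $Y_\infty$. Pull back along the $\Gamma_S$-equivariant map $\B\to X_\infty$. We get an action of $\Gamma_S$ on a trivial torsor, that is, a homomorphism $\Gamma_S\to\Delta$ extending $\varphi$.
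\end{proof}

\begin{proposition}\label{p:split}
Let $\varphi$ be surjective and $Y$ be $7$-equivariant. There is a number field $F\supset E$ such that $Y$ is $v$-equivariant for almost all primes $v$ that split completely in $F$.
\end{proposition}

\begin{proof}
Choose a finite set $\Sigma$ that generates $G(\Q_7)$ together with $P_7$. Choose $F$ so that the torsor $Y$, the correspondences $X_g$ and the isomorphisms $\alpha_g$, for $g\in\Sigma$, are defined over $F$. For almost all $v$ split in $F$ these data have good reduction and specialize to $\F_v$. Fix such a $v$. By Lemma~\ref{l:extend} we have an extension $\tilde\varphi:\Gamma_{\{7\}}\to\Delta$.

\emph{Step 1: Frobenius and isogenies.} Write $v=\vv\bar\vv$, where $\mathcal H=A[\vv^\infty]$ has dimension $1$ and height $5$. The other part of $A[v^\infty]$ is its dual. Let $Z$ be the locus where the \'etale part of $\mathcal H$ has height at most $1$. The supersingular (basic) points are those where it has height $0$.

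The set $Z$ is cut out by three successive Hasse invariants, namely the coefficients of $x^v,x^{v^2},x^{v^3}$ in the multiplication by $v$ on the formal group \cite{HT,Ito}. They are sections of positive powers of $(\Lie\mathcal H)^{-1}$. This bundle is ample and $b_2(\XX_\F)=1$, so one of its powers is a power of $\omega$. Thus $Z$ is a set as in Lemma~\ref{l:conn}.

Let $\Phi$ be the $v^5$-power Frobenius of $\XX_\F$. Choose a generator $\varpi$ of $\vv$, with sign such that the central element $z=\varpi\bar\varpi^4$ lies in $K^v$. The composite $f_0:A_x\to A_{\Phi x}$ of $z^{-1}$ with the fifth power of the Frobenius isogeny is admissible. At a non-supersingular point of $Z$ it has height $-1$ on the \'etale part of $\mathcal H$.

A quasi-isogeny of height zero between one-dimensional formal groups, or between \'etale $v$-divisible groups of height one, is an isomorphism. Hence an admissible $f:A_x\to A_y$ between points of $Z$ is of one of two kinds:
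\begin{itemize}
\item $x$ is not supersingular, $f=f_0^s$ and $y=\Phi^sx$, where $-s$ is the height of $f$ on the \'etale part;
\item $x$ is supersingular, $f$ is an isomorphism and $y=x$.
\end{itemize}
In particular $\Phi$ fixes every supersingular point. The same holds on each $X_g$, because $z$ lies in $K^v\cap gK^vg^{-1}$.

\emph{Step 2: Frobenius on the supersingular fibres.} Let $\theta$ be the $v^5$-power Frobenius of $\YY_\F$. For supersingular $x$ it induces an automorphism $\theta_x$ of the torsor $\YY_x$, and so a conjugacy class in $\Delta$.

The $\alpha_g$, $g\in\Sigma$, and the supersingular points of $X_g$ are defined over $\F_{v^5}$. Hence the family $(\theta_x)$, pulled back to the reduction of the tower $X_7$, is invariant under $\Sigma$ and $P_7$. So it is invariant under $G(\Q_7)$. At $v$ the space $\NN$ is discrete, and it is the quotient of $I(\Q_v)$ by its maximal compact subgroup. By \eqref{e:RZ}, \eqref{e:class} and strong approximation for $I^1$ with respect to $7$, any two supersingular points of $\XX_\F$ are related by an element of $G(\Q_7)$. So all $\theta_x$ define the same conjugacy class, that of some $\epsilon\in\Delta$.

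We claim that $\epsilon$ is central if $v$ is large. The group $\Gamma_{\{7\}}$ is dense in $G(\R)\times P_v$. The first factor is connected, and for large $v$ the group $P_v=SL_5(\Z_v)$ has no non-trivial quotient of order at most $|\Delta|$. So every coset of $\ker\tilde\varphi$ is dense as well. Given $\delta\in\Delta$, we can therefore find $\gamma\in\Gamma_{\{7\}}$ with $\tilde\varphi(\gamma)=\delta^{-1}$ that is regular elliptic in $G(\R)$ and has irreducible characteristic polynomial modulo $\vv$.

The fixed point of $\gamma$ in $\B$ gives a CM point of $X_7$ fixed by $\gamma\in G(\Q_7)$. On the fibre of the torsor above it, $\gamma$ acts as $\delta$. The reduction $x$ of this point is supersingular, because a field of degree $5$ over $\Q_v$ acts on the isocrystal of $\mathcal H_x$. By invariance, $\theta_x$ commutes with the action of $\gamma$. So the centralizer of $\epsilon$ meets the conjugacy class of $\delta$. A subgroup of a finite group that meets every conjugacy class is the whole group, and the claim follows.

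\emph{Step 3: descent.} Replace $\theta$ by $\epsilon^{-1}\theta$. It is still a morphism of torsors above $\Phi$, and it is now the identity on every supersingular fibre. Put $\alpha_f=\theta^s$ for $f$ of the first kind and $\alpha_f=\mathrm{id}$ for $f$ of the second kind. Condition (1) of Proposition~\ref{p:descent} is clear.

It suffices to check (2) on each irreducible component of $T$, since sections of an \'etale cover glue along closed subsets. If the component maps to a supersingular point, there is nothing to check. Otherwise $s$ is constant on its dense open non-supersingular part, and we may assume $s\ge0$ by inverting $f$. Then $y=\Phi^sx$ on the whole component, and $\theta^s$ gives an isomorphism $x^*\YY\to y^*\YY$. At the supersingular points it is the identity, as required.
\end{proof}

\begin{theorem}\label{t:congruence}
If $Y$ has good reduction at $7$, then $\ker\varphi$ is a congruence subgroup.
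\end{theorem}

\begin{proof}
We may assume that $\varphi$ is surjective. By Propositions~\ref{p:seven} and~\ref{p:split} and Lemma~\ref{l:extend}, it extends to $\Gamma_S$, where $S$ consists of $7$ and almost all odd primes that split completely in $F$. These primes split in $E$ and have positive density. By the theorem quoted in the Introduction, together with \cite{MP}, the kernel of the extension is a congruence subgroup of $\Gamma_S$.
\end{proof}

Theorem~\ref{C} follows from Theorem~\ref{t:congruence} and Lemma~\ref{l:good}.

\section{Classification and exceptional collections}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Pi\subset\bar\Gamma$ be as in Proposition~\ref{p:max}, and suppose that $\Pi\ne\Lambda$. Then both groups have index $5$ in $\bar\Gamma$, and $\Pi\Lambda=\bar\Gamma$. So $X'=(\Pi\cap\Lambda)\backslash\B$ is a connected cover of $X$ of degree $5$. A generator $\sigma'$ of $\Pi/(\Pi\cap\Lambda)$ acts on $X'$ and covers an automorphism $\sigma$ of $X$ of order five. It acts freely, because $\Pi$ is torsion-free.

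We claim that the associated $S_5$-torsor has good reduction at $7$. For type $Sp$ this is Lemma~\ref{l:good}. For type $O$ we must show that the local involution at the unique singular point $x_0$ acts trivially on the five sheets. Suppose that it does not. Then the restriction of the cover to the punctured spectrum of $\mathcal R$ has at most four components, and one of them has degree one. The automorphism $\sigma'$ has order five, so it preserves each component. On a component of degree one it acts as $\sigma$ does. By Lemma~\ref{l:point} it has a fixed point in characteristic zero, which is impossible.

By Theorem~\ref{t:congruence}, $\Pi\cap\Lambda$ is a congruence subgroup of index $5$ in $\Lambda$. This contradicts Lemma~\ref{l:P}. Hence $\Pi=\Lambda$, and Table~A is complete.

An isomorphism between two fourfolds of the table is induced by an element of $PU(4,1)$ conjugating one arithmetic lattice into the other. It therefore comes from an $E$-linear isomorphism of the algebras with involution that matches the groups $P_7$. So $a$ and the type coincide, and the eight fourfolds are distinct. By Mostow rigidity they have four fundamental groups.

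Since $\Lambda\subset SU(4,1)$, the bundle $\OO_X(1)$ is a fifth root of $\omega_X$. By Theorem~\ref{C} and Lemma~\ref{l:P}, the group $\Lambda$ has no quotient of order $5$. So $\Pic X$ has no $5$-torsion and the root is unique.

Finally, $H^q(X,\OO_X)=0$ for $q>0$, so every line bundle on $X$ is exceptional. For $0\le i<j\le4$,
\[\mathrm{Ext}^\bullet(\OO_X(-j),\OO_X(-i))=H^\bullet(X,\OO_X(j-i))=0\]
by Theorem~\ref{B} with $n=5$ and $p=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arz} Kai Arzdorf: \emph{On local models with special parahoric level structure}, Michigan Math. J., \textbf{58} (2009), 683 -- 710.

\bibitem{Bei} Alexander Beilinson: \emph{Coherent sheaves on $\P^n$ and problems in linear algebra}, Funct. Anal. Appl., \textbf{12} (1978), 214 -- 216.

\bibitem{BW} Armand Borel, Nolan Wallach: \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

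\bibitem{CS} Donald Cartwright, Tim Steger: \emph{Enumeration of the $50$ fake projective planes}, C. R. Acad. Sci. Paris, Ser. I, \textbf{348} (2010), 11 -- 13.

\bibitem{Dri} Vladimir Drinfeld: \emph{Coverings of $p$-adic symmetric regions}, Funct. Anal. Appl., \textbf{10} (1976), 107 -- 115.

\bibitem{Fak} Najmuddin Fakhruddin: \emph{Exceptional collections on $2$-adically uniformised fake projective planes}, Math. Res. Lett., \textbf{22} (2015), 43 -- 57.

\bibitem{FC} Gerd Faltings, Ching-Li Chai: \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{GKS} Sergey Galkin, Ilya Karzhemanov, Evgeny Shinder: \emph{On automorphic forms of small weight for fake projective planes}, arXiv preprint (2016).

\bibitem{GKMS-mp} Sergey Galkin, Ludmil Katzarkov, Anton Mellit, Evgeny Shinder: \emph{Minifolds and phantoms}, arXiv:1305.4549.

\bibitem{GKMS} Sergey Galkin, Ludmil Katzarkov, Anton Mellit, Evgeny Shinder: \emph{Derived categories of Keum's fake projective planes}, Adv. Math., \textbf{278} (2015), 238 -- 253.

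\bibitem{GK} Elmar Grosse-Kl\"onne: \emph{Integral structures in the $p$-adic holomorphic discrete series}, Represent. Theory, \textbf{9} (2005), 354 -- 384.

\bibitem{SGA2} Alexander Grothendieck: \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HT} Michael Harris, Richard Taylor: \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies, \textbf{151} (2001).

\bibitem{Hir} Friedrich Hirzebruch: \emph{Automorphe Formen und der Satz von Riemann -- Roch}, Symposium internacional de topolog\'{\i}a algebraica, Mexico City (1958), 129 -- 144.

\bibitem{Iha} Yasutaka Ihara: \emph{On modular curves over finite fields}, Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford Univ. Press (1975), 161 -- 202.

\bibitem{Ito} Tetsushi Ito: \emph{Hasse invariants for some unitary Shimura varieties}, Oberwolfach Report 28/2005.

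\bibitem{Keum} Jonghae Keum: \emph{A vanishing theorem on fake projective planes with enough automorphisms}, Trans. Amer. Math. Soc., \textbf{369} (2017), 7067 -- 7083.

\bibitem{Kot1} Robert Kottwitz: \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc., \textbf{5} (1992), 373 -- 444.

\bibitem{Kot2} Robert Kottwitz: \emph{On the $\lambda$-adic representations associated to some simple Shimura varieties}, Invent. Math., \textbf{108} (1992), 653 -- 665.

\bibitem{Kra} Nicole Kr\"amer: \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg, \textbf{73} (2003), 67 -- 80.

\bibitem{LSV} Alexander Lubotzky, Beth Samuels, Uzi Vishne: \emph{Division algebras and noncommensurable isospectral manifolds}, Duke Math. J., \textbf{135} (2006), 361 -- 379.

\bibitem{Mus} G. A. Mustafin: \emph{Nonarchimedean uniformization}, Math. USSR Sb., \textbf{34} (1978), 187 -- 214.

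\bibitem{MP} OpenAI: \emph{The Margulis -- Platonov conjecture over number fields}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{Pap} Georgios Pappas: \emph{On the arithmetic moduli schemes of PEL Shimura varieties}, J. Algebraic Geom., \textbf{9} (2000), 577 -- 605.

\bibitem{Pra} Gopal Prasad: \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES, \textbf{69} (1989), 91 -- 117.

\bibitem{PR10} Gopal Prasad, Andrei Rapinchuk: \emph{Local-global principles for embedding of fields with involution into simple algebras with involution}, Comment. Math. Helv., \textbf{85} (2010), 583 -- 645.

\bibitem{PR16} Gopal Prasad, Andrei Rapinchuk: \emph{On the congruence kernel for simple algebraic groups}, Proc. Steklov Inst. Math., \textbf{292} (2016), 216 -- 246.

\bibitem{PY} Gopal Prasad, Sai-Kee Yeung: \emph{Arithmetic fake projective spaces and arithmetic fake Grassmannians}, Amer. J. Math., \textbf{131} (2009), 379 -- 407. Also arXiv:math/0602144.

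\bibitem{Rap} Andrei Rapinchuk: \emph{The congruence subgroup property for $S$-arithmetic subgroups of simple algebraic groups when $S$ has positive Dirichlet density}, arXiv:2603.27472.

\bibitem{RTW} Michael Rapoport, Ulrich Terstiege, Sean Wilson: \emph{The supersingular locus of the Shimura variety for $GU(1,n-1)$ over a ramified prime}, Math. Z., \textbf{276} (2014), 1165 -- 1188.

\bibitem{RZ} Michael Rapoport, Thomas Zink: \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies, \textbf{141} (1996).

\bibitem{Smi} Brian Smithling: \emph{Topological flatness of local models for ramified unitary groups. I. The odd dimensional case}, Adv. Math., \textbf{226} (2011), 3160 -- 3190.

\bibitem{Wu} Haifeng Wu: \emph{The supersingular locus of unitary Shimura varieties with exotic good reduction}, arXiv:1609.08775.

\end{thebibliography}

\end{document}
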